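\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\morph}[1]{\langle #1 \rangle}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\lft}{\operatorname{left}}
\newcommand{\rgt}{\operatorname{right}}
\newcommand{\up}{\operatorname{up}}

\title{Morphing Planar Graph Drawings Optimally\\ on a Polynomial Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that any two planar straight-line drawings of an $n$-vertex plane graph on an $N\times N$ grid are joined by a planar morph with $O(n)$ morphing steps whose intermediate drawings lie on a grid of side $N^4n^{O(1)}$. Edges stay straight, every step is horizontal or vertical, the graph need not be connected, and the morph can be computed in polynomial time. As a consequence, two drawings with resolution at least $r$ can be morphed in $O(n)$ steps with resolution at least $r^4/n^{O(1)}$ at every time instant. The number of steps is asymptotically optimal. This answers the question, posed by Angelini et al.\ in 2014, of whether planar morphs with polynomial area and resolution always exist.
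\end{abstract}

\section{Introduction}\label{se:introduction}

A {\em planar morph} deforms one planar straight-line drawing of a graph into another while keeping the edges straight and free of crossings. It is usually described by a sequence of drawings: from each drawing to the next, in one {\em morphing step}, every vertex travels along a segment at constant speed. To be stored and displayed, such a morph should have few steps, and its drawings should have good {\em resolution}, meaning that their smallest distances are not tiny compared with their diameter.

The number of steps is well understood. Cairns~\cite{cairns} and Thomassen~\cite{thomassen} proved that a planar morph exists between any two drawings of the same plane graph, by constructions of exponential complexity. Alamdari {\em et al.}~\cite{soda} achieved $O(n^4)$ steps for graphs with $n$ vertices, and this was reduced to $O(n^2)$ in~\cite{efficiently}. Then Angelini, Da Lozzo, Di Battista, Frati, Patrignani, and Roselli~\cite{optimally} proved that $O(n)$ steps suffice and that $\Omega(n)$ steps may be needed. The journal paper~\cite{journal} extends the upper bound to disconnected graphs, and Erickson and Lin~\cite{el} gave a simpler algorithm for triconnected ones.

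None of these algorithms guarantees polynomial resolution. Whether morphs with good resolution and polynomial area exist is singled out in~\cite{optimally} as the main challenge of the area, and the question is still listed as open in~\cite{df}. Positive answers are known for trees~\cite{trees}, for pairs of weighted Schnyder drawings of a maximal plane graph~\cite{schnydermorph}, and when edges are allowed to bend~\cite{bls,lp}. For arbitrary drawings of a maximal plane graph with resolution $r$, Di Battista and Frati~\cite{df} proved that the morph of Floater and Gotsman~\cite{fg} can be made to have resolution $(r/n)^{O(n)}$, and that this method cannot avoid an exponential loss. As far as we know, no polynomial bound was available for such drawings, even with an unlimited number of steps.

In this paper we show that the optimal number of steps and a polynomial grid can be achieved together. Given two drawings of an arbitrary $n$-vertex plane graph on an $N\times N$ grid, we construct in polynomial time a planar morph with $O(n)$ steps whose intermediate drawings have integer coordinates of size $O(N^4n^c)$, for an absolute constant $c$ (Theorem~\ref{th:main}). Thus $O(\log n+\log N)$ bits per coordinate are enough. For drawings with real coordinates and resolution at least $r$, we obtain $O(n)$ steps and resolution $\Omega(r^4/n^c)$ at all times (Corollary~\ref{co:resolution}).

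Our algorithm performs no contractions. It sweeps a Schnyder drawing of a maximal plane graph from top to bottom. The part already swept is placed as in the Schnyder drawing. The remaining part is kept in a thin convex lens, where each vertex is the same convex combination of its neighbors as in the input drawing. The main tool is a stability lemma: if every vertex either satisfies its original equation or lies well inside the convex hull of its neighbors, then no face is much thinner than it was in the input. Every intermediate drawing is compared directly with the input, so losses do not accumulate along the morph.

Several ingredients come from earlier work. The use of barycentric equations for morphing is due to Floater and Gotsman~\cite{fg}, and unidirectional steps are due to Barrera-Cruz {\em et al.}~\cite{unidirectional}. We obtain such steps by changing one equation at a time, much as Chambers {\em et al.}~\cite{torus} and Erickson and Lin~\cite{el} do by changing the weights of one edge at a time. The order of our sweep is a canonical ordering in the sense of~\cite{fpp}.

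Section~\ref{se:preliminaries} collects definitions and tools, including the stability lemma. Section~\ref{se:algorithm} deals with maximal plane graphs, and Section~\ref{se:general} with arbitrary plane graphs and with the grid. Section~\ref{se:conclusions} discusses what remains open.

\section{Preliminaries}\label{se:preliminaries}

\subsection{Drawings and Separation}

All graphs are simple. A {\em plane graph} is a planar graph together with its faces, each given by its oriented boundary walks, and a choice of the outer face. It is {\em maximal} if every face is delimited by a $3$-cycle. A {\em placement} of a graph maps its vertices to points and its edges to the segments between them. A {\em drawing} of a plane graph is a placement that is planar and has the prescribed faces and outer face. A drawing is {\em on the $N\times N$ grid} if its vertices lie in $\{1,\dots,N\}^2$.

The {\em separation} $\sep(\Gamma)$ of a placement $\Gamma$ is the least distance between two vertices, or between a vertex and an edge not incident to it. The {\em resolution} of a drawing is its separation divided by its diameter. Deleting vertices or edges does not decrease the separation. A continuous family of placements that starts at a drawing and has positive separation throughout consists of drawings, because a crossing can only arise after a vertex touches an edge.

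For points $a,b,c$ we write $[a,b,c]=\det(b-a,c-a)$. This is twice the signed area of the triangle $abc$, and it is positive if the triangle is counter-clockwise. The {\em width} of a triangle is its smallest altitude. It equals twice the area divided by the diameter, and it is also the least extent of the triangle in any direction. Hence, for triangles $\Delta'\subseteq\Delta$,
\begin{equation}\label{eq:width}
\operatorname{width}(\Delta')\ \geq\ \operatorname{width}(\Delta)\cdot\operatorname{area}(\Delta')/\operatorname{area}(\Delta).
\end{equation}

The next observation is implicit in~\cite{df}.

\begin{lemma}\label{le:width}
The separation of a drawing of a maximal plane graph equals the least width of an internal face.
\end{lemma}
\begin{proof}
The smallest altitude of a triangle has its foot on the opposite side, so the separation is at most the width of any internal face. Conversely, a segment from a vertex $v$ to another vertex or to a non-incident edge starts in a closed internal face incident to $v$, and it has to reach the side of that face opposite to $v$. \qed
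\end{proof}

The {\em frame} is the triangle with corners $(-1,0)$, $(1,0)$, $(0,1)$. It has area $1$, width $1$, and diameter $2$. A drawing is {\em framed} if its outer face is delimited by a $3$-cycle drawn as the frame. In framed drawings of the same graph, each outer vertex is always assumed to occupy the same corner.

Every framed drawing can be {\em triangulated}, that is, turned into a drawing of a maximal plane graph by adding edges. We call it {\em $\delta$-thick} if this can be done with separation at least $\delta$. By~\eqref{eq:width} and Lemma~\ref{le:width}, a framed drawing is $\delta$-thick if any three non-collinear vertices span a triangle of area at least $\delta$. In particular, a framed drawing with vertices in $\frac1M\mathbb Z^2$ is $\frac1{2M^2}$-thick.

\subsection{Morphing}

The {\em linear morph} $\morph{\Gamma_0,\Gamma_1}$ consists of the placements $(1-t)\Gamma_0+t\Gamma_1$ with $0\leq t\leq 1$. It is a {\em morphing step} if all of them are drawings. It is {\em unidirectional} if the vectors $\Gamma_1(v)-\Gamma_0(v)$ are all parallel to one line; {\em horizontal} and {\em vertical} morphs are special cases. A {\em planar morph} is a sequence of consecutive morphing steps, and its {\em intermediate drawings} are the ends of these steps. A {\em $\sigma$-morph} is a planar morph with unidirectional steps that is framed and has separation at least $\sigma$ at every time instant.

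A unidirectional morph between two drawings of a maximal plane graph is known to be planar~\cite{journal,unidirectional}. We need a quantitative version of this fact.

\begin{lemma}\label{le:unidirectional}
Let $\Gamma_0$ and $\Gamma_1$ be drawings of a maximal plane graph with separation at least $\sigma>0$. If $\morph{\Gamma_0,\Gamma_1}$ is unidirectional, then it is a morphing step with separation at least $\sigma$ at all times.
\end{lemma}
\begin{proof}
Let $a_t,b_t,c_t$ be the positions at time $t$ of the vertices of an internal face, in counter-clockwise order, and let $d$ be any vector with $|d|<\sigma$. Since the velocities are parallel, $[a_t+d,b_t,c_t]$ is an affine function of $t$. By Lemma~\ref{le:width} it is positive for $t=0$ and $t=1$, hence for all $t\in[0,1]$. So every altitude of every internal face stays at least $\sigma$. By Lemma~\ref{le:width}, the separation is at least $\sigma$ as long as the placement is a drawing. Being continuous in $t$, it never vanishes. \qed
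\end{proof}

\subsection{Barycentric Equations}

We rely on the following form of Tutte's theorem.

\begin{theorem}[Tutte~\cite{tutte}, Floater~\cite{floater}]\label{th:floater}
Suppose that, in a placement of a maximal plane graph, the outer vertices form a non-degenerate triangle with the correct orientation, and every internal vertex is a convex combination, with positive coefficients, of all its neighbors. Then the placement is a drawing.
\end{theorem}

The condition on an internal vertex holds, in particular, if the vertex lies in the interior of the convex hull of its neighbors.

We also use the standard {\em maximum principle}. Let $U$ be a set of vertices. For each $u\in U$, consider an equation that expresses $f(u)$ as a convex combination of other values of $f$. Suppose that from every $u\in U$ one can leave $U$ by following positive coefficients. Then any values of $f$ outside $U$ extend to a unique solution. Moreover, each $f(u)$ is a convex combination of the values outside $U$ that occur in the equations.

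Let $\Gamma$ be a framed drawing of a maximal plane graph. For each internal vertex $u$, fix positive {\em weights} $\lambda_{uv}$, one for each neighbor $v$, such that $\sum_v\lambda_{uv}=1$ and $\Gamma(u)=\sum_v\lambda_{uv}\Gamma(v)$. A placement or a real function $f$ is {\em balanced} at $u$ if $f(u)=\sum_v\lambda_{uv}f(v)$. A vertex is {\em $\kappa$-deep} in a placement if the disk of radius $\kappa$ centered at it lies in the convex hull of its neighbors. We can now state the stability lemma.

\begin{lemma}\label{le:stability}
Let $\kappa>0$, and let $\Phi$ be a placement whose outer triangle has the correct orientation and width at least $\kappa$. Suppose that, for every internal vertex $u$, either $\Phi$ is balanced at $u$ or $u$ is $\kappa$-deep in $\Phi$. Then $\Phi$ is a drawing and $\sep(\Phi)\geq\kappa\sep(\Gamma)/2$.
\end{lemma}
\begin{proof}
Let $e$ be a unit vector and let $g$ be an affine function on the plane whose gradient has length $1$. For $0\leq t<\kappa/2$, define
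\[
\Phi^t(v)=\Phi(v)-t\,g(\Gamma(v))\,e .
\]
We claim that $\Phi^t$ is a drawing. Since $\Gamma$ has diameter $2$, the vector between any two vertices changes by less than $\kappa$ from $\Phi$ to $\Phi^t$. Therefore the outer triangle keeps a positive extent in every direction, and by continuity it keeps its orientation. If $u$ is $\kappa$-deep, then for every unit vector $\xi$ it has a neighbor $v$ with $\xi\cdot(\Phi(v)-\Phi(u))\geq\kappa$, and so $\xi\cdot(\Phi^t(v)-\Phi^t(u))>0$. Thus $u$ stays in the interior of the convex hull of its neighbors. If $\Phi$ is balanced at $u$, then so is $\Phi^t$, because $g\circ\Gamma$ is. The claim follows from Theorem~\ref{th:floater}. In particular, $\Phi=\Phi^0$ is a drawing.

Now consider an internal face $(a,b,c)$. Let $g$ be the signed distance from the line through $\Gamma(a)$ and $\Gamma(b)$, positive at $\Gamma(c)$. By Lemma~\ref{le:width}, $g(\Gamma(c))\geq\sep(\Gamma)$. Let $e$ be the unit normal of the line through $\Phi(a)$ and $\Phi(b)$ that points towards $\Phi(c)$. As $t$ grows, $a$ and $b$ stay still, while $c$ approaches their line with speed at least $\sep(\Gamma)$. By the claim, it does not reach the line before time $\kappa/2$. Hence its altitude in $\Phi$ is at least $\kappa\sep(\Gamma)/2$, and Lemma~\ref{le:width} concludes the proof. \qed
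\end{proof}

A vertex $u$ is {\em $\alpha$-surrounded} by three of its neighbors $a,b,c$ if their positions satisfy $[u,a,b],[u,b,c],[u,c,a]\geq\alpha>0$. In a placement of diameter at most $D$, such a vertex is $(\alpha/D)$-deep.

\subsection{Convex Drawings and Schnyder Drawings}\label{subse:schnyder}

We use two results on grid drawings. In the first one, as in the second, the outer face is prescribed.

\begin{theorem}[B\'ar\'any and Rote~\cite{br}]\label{th:convex}
Every triconnected $n$-vertex plane graph has a drawing on an $O(n^2)\times O(n^2)$ grid in which all faces are strictly convex polygons. It can be computed in linear time.
\end{theorem}

\begin{theorem}[Schnyder~\cite{schnyder}]\label{th:schnyder}
Let $G$ be a maximal plane graph with $n\geq4$ vertices, and let $F=2n-5$. One can compute in linear time a drawing of $G$ in which every vertex has non-negative integer barycentric coordinates $(b_1,b_2,b_3)$ with respect to the outer triangle, with $b_1+b_2+b_3=F$, and the following holds. Each internal vertex $v$ has neighbors $p_1(v),p_2(v),p_3(v)$ such that $b_j(p_i(v))<b_j(v)$ whenever $j\neq i$, and each internal edge has the form $(v,p_i(v))$.
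\end{theorem}

Here $p_i(v)$ is the parent of $v$ in the $i$-th tree of a Schnyder wood, and $b_j(v)$ counts the faces in the $j$-th region of $v$. The inequalities express the strict nesting of regions.

We put $x=b_2-b_1$ and $y=b_3$, and we write $\lft,\rgt,\up$ for $p_1,p_2,p_3$. The inequalities imply that the vector $(\Delta x,\Delta y)$ from an internal vertex $v$ to one of these neighbors satisfies
\begin{equation}\label{eq:cones}
\begin{array}{ll}
\Delta y\geq|\Delta x|+2 & \text{for }\up(v),\\
\Delta y\leq-1\ \text{ and }\ \Delta x\leq-|\Delta y|-2\qquad & \text{for }\lft(v),\\
\Delta y\leq-1\ \text{ and }\ \Delta x\geq|\Delta y|+2 & \text{for }\rgt(v).
\end{array}
\end{equation}
We call the edges $(v,\up(v))$ {\em steep}. All other edges have slope in $[-1,1]$. The {\em children} of $v$ are the vertices $w$ with $\up(w)=v$.

Number the vertices $v_1,\dots,v_n$ by non-decreasing $y$, so that $v_1=(-F,0)$, $v_2=(F,0)$, and $v_n=(0,F)$ are the outer vertices. Set $\lft(v_n)=v_1$ and $\rgt(v_n)=v_2$. Note that $(v_1,v_2)$ is the only horizontal edge.

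Let $v\neq v_1,v_2$. By~\eqref{eq:cones}, the neighbors of $v$ that are lower than $v$ are, in counter-clockwise order, $w_0=\lft(v)$, the children $w_1,\dots,w_{m-1}$ of $v$, and $w_m=\rgt(v)$, for some $m\geq 1$. We call $w_0,\dots,w_m$ the {\em fan} of $v$. Each triple $(w_i,w_{i+1},v)$ is a counter-clockwise face.

\begin{lemma}\label{le:contours}
Let $P_n=(v_1,v_n,v_2)$. There are paths $P_{n-1},\dots,P_3$ from $v_1$ to $v_2$, along which $x$ strictly increases, such that for $4\leq k\leq n$:
\begin{enumerate}
\item[(a)] $v_k$ lies on $P_k$ between $\lft(v_k)$ and $\rgt(v_k)$, and $P_{k-1}$ is obtained from $P_k$ by replacing these three consecutive vertices with the fan of $v_k$;
\item[(b)] the inner vertices of $P_{k-1}$ are the internal vertices $w$ of index less than $k$ for which $\up(w)$ has index at least $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that an edge $(w_i,w_{i+1})$ in the fan of a vertex $v$ is not steep and satisfies $x(w_i)<x(w_{i+1})$. If it were steep, its lower end could not be a child of $v$, so we would have $\up(w_0)=w_1$ or $\up(w_m)=w_{m-1}$. In the first case $w_1$ would lie above the line through $w_0$ and $v$, contradicting the orientation of $(w_0,w_1,v)$. The second case is symmetric. The inequality is clear if $m=1$. Otherwise one of $w_i,w_{i+1}$ is a child of $v$, so $v$ lies above the line through them, and the inequality follows from the orientation of $(w_i,w_{i+1},v)$.

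We now use downward induction on $k$, also maintaining that $P_k$ has no steep edge. The case $k=n$ is immediate. For $k<n$, vertex $v_k$ lies on $P_k$ by (b) for $k+1$, and it has the largest index on this path. Its two edges on $P_k$ thus go downwards and are not steep, so they lead to $\lft(v_k)$ and $\rgt(v_k)$. Inserting the fan of $v_k$ yields a path with all the required properties. \qed
\end{proof}

\section{A Morphing Algorithm for Maximal Plane Graphs}\label{se:algorithm}

In this section, $\Gamma$ is a framed drawing of a maximal plane graph $G$ with $n\geq4$ vertices and with $\sep(\Gamma)\geq\delta$. Note that $\delta\leq1$. We fix weights for $\Gamma$ once and for all. We use the notation of Section~\ref{subse:schnyder}, with $v_1,v_2,v_n$ at the left, right, and top corner of the frame.

We morph $\Gamma$ into a drawing that does not depend on $\Gamma$. Section~\ref{subse:sweep} defines one drawing for each position of the sweep, Section~\ref{subse:fan} describes a subroutine, {\sc fan straightener}, that connects consecutive ones, and Section~\ref{subse:algorithm} assembles the morph.

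\subsection{Sweep Drawings}\label{subse:sweep}

Let $\eta=1/(8F^2)$, and let $Q$ be the parabola $y=\eta(F^2-x^2)$. The line through the points of $Q$ with abscissae $a$ and $b$ is
\begin{equation}\label{eq:chord}
y=\eta(F^2-x^2)+\eta(x-a)(x-b)=\eta\bigl(F^2-(a+b)x+ab\bigr).
\end{equation}
For $a,b,x\in[-F,F]$, its height is at most $4\eta F^2=1/2$.

Fix $3\leq k\leq n$. The vertices $v_{k+1},\dots,v_n$ are {\em finished}. The finished vertices and the vertices of $P_k$ are {\em pinned}, and all other vertices are {\em free}. By Lemma~\ref{le:contours}, the fan of a finished vertex is pinned, so no free vertex has a finished neighbor. We define a placement $\Phi_k$ as follows.
\begin{itemize}
\item A finished vertex $v$ is placed at $\bigl(x(v),\ y(v)-y(v_{k+1})+1\bigr)$.
\item A vertex $v$ of $P_k$ is placed at the point of $Q$ with abscissa $x(v)$.
\item $\Phi_k$ is balanced at every free vertex.
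\end{itemize}
By the maximum principle, $\Phi_k$ is well defined and the free vertices lie in the convex hull of $\Phi_k(P_k)$, which we call the {\em lens}. The whole placement lies in $[-F,F]\times[0,F]$, so its diameter is less than $3F$. Its outer triangle has corners $(\pm F,0)$ and $(0,h_k)$ with $1/8\leq h_k\leq F$, and thus has width at least $1/8$.

\begin{lemma}\label{le:sweep}
In $\Phi_k$, every pinned internal vertex is $2\eta$-surrounded by pinned neighbors. Moreover, $\Phi_k$ is a drawing and $\sep(\Phi_k)\geq\eta\delta/(3F)$.
\end{lemma}
\begin{proof}
Let $v$ be a finished internal vertex. Denote the vectors in $\Phi_k$ from $v$ to $\up(v)$, $\lft(v)$, and $\rgt(v)$ by $(a,b)$, $(-a',-b')$, and $(a'',-b'')$. The first vector is the same as in the Schnyder drawing, so $b\geq|a|+2$. The second one is unchanged as well, unless $\lft(v)$ lies on $P_k$. In that case $a'$ is unchanged, and
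\[
7/8\ \leq\ b'\ \leq\ y(v)-y(v_{k+1})+1\ \leq\ y(v)-y(\lft(v))+1 .
\]
In either case~\eqref{eq:cones} gives $7/8\leq b'\leq a'$ and $a'\geq1$. The same bounds hold for $a''$ and $b''$. The three determinants to be checked are $a'b''+a''b'$, $a''b+ab''$, and $a'b-ab'$. Each is at least $1$.

Let $w$ be an inner vertex of $P_k$, with $k<n$, and let $w^-$ and $w^+$ be its left and right neighbors on $P_k$. Their abscissae are integers $x^-<x<x^+$, so
\[
[w,w^-,w^+]=\eta(x-x^-)(x^+-x)(x^+-x^-)\geq2\eta .
\]
Vertex $u=\up(w)$ is finished and hence has height at least $1$. By~\eqref{eq:chord}, it lies at least $1/2$ above the lines $w^-w$ and $ww^+$. Therefore $[w,w^+,u]\geq1/2$ and $[w,u,w^-]\geq1/2$.

The second statement follows from Lemma~\ref{le:stability} with $\kappa=2\eta/(3F)$. \qed
\end{proof}

\subsection{Fan Straightener}\label{subse:fan}

Fix $4\leq k\leq n$, let $v=v_k$, and let $w_0,\dots,w_m$ be the fan of $v$. The words pinned, free, and lens refer to $\Phi_k$. The children $w_1,\dots,w_{m-1}$ are free, and they have to become pinned. Algorithm {\sc fan straightener} morphs $\Phi_k$ into $\Phi_{k-1}$ in $m$ unidirectional steps. It gathers the children, one at a time, on a convex arc that starts at $w_0$. The other end of the arc is left balanced until it reaches $w_m$.

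We first describe the final arc. Let $a=x(w_0)$, $b=x(w_m)$, and $o=\Phi_k(v)$. Let $y=\chi(x)$ be the line through $\Phi_k(w_0)$ and $\Phi_k(w_m)$, so that $Q$ has equation $y=\chi(x)+\eta(x-a)(b-x)$. Put $\theta=1/(8F)$. For $0\leq i\leq m$, let $z_i$ be the point with abscissa $x_i=x(w_i)$ on the flatter parabola
\[
y=\chi(x)+\theta\eta(x-a)(b-x).
\]
Note that $z_0=\Phi_k(w_0)$ and $z_m=\Phi_k(w_m)$.

\begin{lemma}\label{le:arc}
If $0\leq h<i<j\leq m$, then $[z_i,z_h,z_j]$, $[z_i,z_j,o]$, and $[z_i,o,z_h]$ are at least $2\theta\eta$. In particular, $z_i$ lies in the interior of the triangle $z_hz_jo$.
\end{lemma}
\begin{proof}
The first determinant equals $\theta\eta(x_i-x_h)(x_j-x_i)(x_j-x_h)\geq2\theta\eta$.

The abscissa $x$ of $o$ is an integer strictly between $a$ and $b$, so $o$ lies at least $\eta(b-a)/2$ above $\chi(x)$. Let $\mu=\max\{x-a,b-x\}$. At abscissa $x$, the line $z_iz_j$ lies above $\chi(x)$ by
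\[
\theta\eta\bigl((x-a)(b-x)+(x-x_i)(x-x_j)\bigr)\leq\theta\eta\bigl((x-a)(b-x)+\mu^2\bigr)=\theta\eta\mu(b-a).
\]
Since $\mu\leq2F$, this is at most $\eta(b-a)/4$. Hence $o$ lies at least $\eta(b-a)/4\geq\eta/2$ above that line, and $[z_i,z_j,o]\geq\eta/2\geq2\theta\eta$. The same argument applies to $[z_i,o,z_h]=[z_h,z_i,o]$. \qed
\end{proof}

For $1\leq i\leq m$, we define a placement $\Psi_i$ as follows.
\begin{itemize}
\item The pinned vertices are placed as in $\Phi_k$.
\item For $0<h<i$, vertex $w_h$ is the same convex combination of $w_0,w_i,v$ as $z_h$ is of $z_0,z_i,o$.
\item $\Psi_i$ is balanced at every other free vertex.
\end{itemize}
By Lemma~\ref{le:arc}, the equation for $w_h$ gives a positive coefficient to the pinned vertex $v$. So the maximum principle applies: $\Psi_i$ is well defined and all free vertices lie in the lens. Clearly $\Psi_1=\Phi_k$. Let $A_i$ be the affine map that fixes $z_0$ and $o$ and sends $z_i$ to $\Psi_i(w_i)$. Then
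\begin{equation}\label{eq:affine}
\Psi_i(w_h)=A_i(z_h)\qquad\text{for }0\leq h\leq i .
\end{equation}

Algorithm {\sc fan straightener} returns the sequence $\Psi_1,\dots,\Psi_m,\Phi_{k-1}$. The crucial point in its analysis is that $A_i$ does not flatten the arc too much.

\begin{lemma}\label{le:hybrid}
Each $\Psi_i$ is a drawing with separation $\Omega(\delta^2/n^{10})$.
\end{lemma}
\begin{proof}
For $i=1$ this follows from Lemma~\ref{le:sweep}, so let $i\geq2$. We claim that
\begin{equation}\label{eq:det}
\det A_i\geq\eta^2\delta/(9F^2).
\end{equation}
Since $A_m$ is the identity, we may assume $i<m$. We compare two affine functions.

Let $\psi(p)$ be the signed vertical distance by which a point $p$ lies below the line $z_0o$. Vertices $w_0$ and $v$ are consecutive on $P_k$. So, by~\eqref{eq:chord}, $\psi\geq\eta$ at all other vertices of $P_k$, and $0\leq\psi\leq1/2$ on the lens.

Let $\varphi(p)$ be the signed distance of $p$ from the line through $o$ and $\Phi_k(w_{i-1})$, positive at $\Phi_k(w_i)$. In the drawing $\Phi_k$, the edges from $v$ to $w_0,\dots,w_m$ appear in this order within the angle of the lens at $o$, which is less than $\pi$. Hence $\varphi(\Phi_k(w_h))\leq0$ for $0\leq h<i$. Furthermore, $\varphi(\Phi_k(w_i))$ is an altitude of a face of $\Phi_k$, so it is at least $\eta\delta/(3F)$ by Lemmata~\ref{le:width} and~\ref{le:sweep}.

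Consider the function
\[
f(u)=\psi(\Psi_i(u))-\frac{\eta}{3F}\,\varphi(\Phi_k(u)).
\]
It vanishes at $v$ and is non-negative at $w_0,\dots,w_{i-1}$. It is also non-negative at the other vertices of $P_k$, where $\psi\geq\eta$ and $\varphi\leq3F$. At each free vertex other than $w_1,\dots,w_{i-1}$, both $\Psi_i$ and $\Phi_k$ are balanced, and hence so is $f$. No such vertex has a finished neighbor, so the maximum principle gives $f(w_i)\geq0$. Therefore $\psi(\Psi_i(w_i))\geq\eta^2\delta/(9F^2)$. As $A_i$ fixes the line $z_0o$ pointwise, we have $\det A_i=\psi(\Psi_i(w_i))/\psi(z_i)$, where $0<\psi(z_i)\leq1/2$. This proves~\eqref{eq:det}.

By~\eqref{eq:affine} and Lemma~\ref{le:arc}, each $w_h$ with $0<h<i$ is $\alpha$-surrounded in $\Psi_i$ by $w_{h-1}$, $w_{h+1}$, and $v$, where
\[
\alpha=2\theta\eta\cdot\eta^2\delta/(9F^2)=\Omega(\delta/n^9).
\]
By Lemma~\ref{le:sweep}, the pinned internal vertices are $\alpha$-surrounded too. At all remaining internal vertices $\Psi_i$ is balanced. Lemma~\ref{le:stability} with $\kappa=\alpha/(3F)$ concludes the proof. \qed
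\end{proof}

\begin{lemma}\label{le:steps}
For $1\leq i<m$, the linear morph $\morph{\Psi_i,\Psi_{i+1}}$ is unidirectional. The linear morph $\morph{\Psi_m,\Phi_{k-1}}$ is vertical.
\end{lemma}
\begin{proof}
Affine maps preserve convex combinations. So, by~\eqref{eq:affine}, $\Psi_{i+1}$ satisfies all the conditions that define $\Psi_i$, except possibly the equation at $w_i$. Let $\xi$ be a unit vector orthogonal to $\Psi_{i+1}(w_i)-\Psi_i(w_i)$. The functions $\xi\cdot\Psi_i$ and $\xi\cdot\Psi_{i+1}$ agree at $w_i$ and at the pinned vertices, and they satisfy the same equations elsewhere. By the maximum principle they are equal. Thus every vertex moves orthogonally to $\xi$.

In both $\Psi_m$ and $\Phi_{k-1}$, every vertex $u$ that is pinned or is a child of $v$ has abscissa $x(u)$. At all other vertices both placements are balanced. By the maximum principle, all abscissae agree. \qed
\end{proof}

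\subsection{The Algorithm}\label{subse:algorithm}

We run {\sc fan straightener} for $k=n,n-1,\dots,4$. To $\Phi_k$, and to the drawings $\Psi_i$ constructed for the same $k$, we then apply the map $(x,y)\mapsto(x/F,y/h_k)$. This makes all drawings framed and divides distances by at most $F$. Consecutive drawings are still related by unidirectional morphs, since either they undergo the same linear map or their abscissae remain equal. By Lemmata~\ref{le:unidirectional}, \ref{le:sweep}, and~\ref{le:hybrid}, we obtain an $\Omega(\delta^2/n^{11})$-morph.

Its first drawing is framed and is balanced at every internal vertex, so it is $\Gamma$. Its last drawing comes from $\Phi_3$, which has no free vertices, so it does not depend on $\Gamma$. The call for $v_k$ uses one step for each child of $v_k$, and one more. There are $n-3$ calls and $n-3$ children overall, for a total of $2n-6$ steps. Applying the construction to two drawings, with the same Schnyder drawing, and reversing the second morph, we get the following.

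\begin{theorem}\label{th:maximal}
Any two framed drawings of an $n$-vertex maximal plane graph with separation at least $\delta$ are joined by an $\Omega(\delta^2/n^{11})$-morph with at most $4n-12$ steps.
\end{theorem}

\section{Arbitrary Plane Graphs and the Grid}\label{se:general}

Two drawings of a plane graph may need $\Omega(n^2)$ extra vertices in order to be triangulated in the same way~\cite{ass}. A direct reduction to Theorem~\ref{th:maximal} would therefore take too many steps. We add only $O(n)$ vertices, by a subroutine called {\sc ring builder}, and triangulate the two drawings independently.

\subsection{Ring Builder}

The next lemma controls the thickness of all our augmentations.

\begin{lemma}\label{le:refinement}
Let $\Theta$ be a framed drawing of a maximal plane graph with separation at least $\delta$, and let $L$ be a positive integer. Let $\Gamma'$ be a framed drawing whose vertices include those of $\Theta$. Suppose that every edge of $\Gamma'$ lies in a closed internal face of $\Theta$, and that the barycentric coordinates of every vertex of $\Gamma'$, in an internal face of $\Theta$ containing it, are multiples of $1/L$. Then $\Gamma'$ is $(\delta/L^2)$-thick.
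\end{lemma}
\begin{proof}
Add to $\Gamma'$ the edges of $\Theta$, subdivided at the vertices of $\Gamma'$, and triangulate the result. Each triangle lies in a face of $\Theta$ and covers at least a $1/L^2$ fraction of its area. Now apply~\eqref{eq:width} and Lemma~\ref{le:width}. \qed
\end{proof}

Algorithm {\sc ring builder} receives a $\delta$-thick framed drawing $\Gamma$ of an $n$-vertex plane graph $G$, together with a triangulation $\Theta$ of $\Gamma$ with separation at least $\delta$. For each internal face of $\Theta$ and each ordering $(u,v,w)$ of its vertices, let
\[
p_{uvw}=(6u+2v+w)/9\qquad\text{and}\qquad q_{uv}=(2u+v)/3 .
\]
The algorithm joins $p_{uvw}$ to $p_{uwv}$. It also joins $p_{uvw}$ to $p_{vuw}$ if $(u,v)$ is an edge of $G$, and to $q_{uv}$ otherwise.

To see what this produces, note that $q_{uv},p_{uvw},p_{uwv},q_{uw}$ lie in this order on the segment that cuts off a copy of the face, scaled by $1/3$, at $u$. Call an occurrence of a vertex $u$ on a boundary walk of an internal face of $G$ an {\em angle}. In each angle, the new segments form a path around $u$ with at least two vertices, or a closed polygon if $u$ is isolated. The paths in consecutive angles of a walk are linked by a segment $p_{uvw}p_{vuw}$, parallel to the edge between these angles.

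Thus each boundary walk $W$ of an internal face is accompanied by a simple polygon, the {\em ring} of $W$. The rings are disjoint from each other and from $\Gamma$, and they have $O(n)$ vertices in total. A {\em spoke} is a segment from the vertex of an angle to a vertex of the path in that angle. The spokes do not cross, and they cut the region between $W$ and its ring into triangles and quadrilaterals. By Lemma~\ref{le:refinement}, adding to $\Gamma$ any of the rings, with any of their spokes, gives a $(\delta/81)$-thick drawing.

\subsection{Connected Graphs}

\begin{lemma}\label{le:connected}
Any two $\delta$-thick framed drawings $\Gamma_s$ and $\Gamma_t$ of a connected $n$-vertex plane graph $G$ are joined by a $(\delta^2/n^{O(1)})$-morph with $O(n)$ steps.
\end{lemma}
\begin{proof}
Apply {\sc ring builder} to both drawings. The two paths created in an angle may have different lengths. We make them equal by subdividing one segment of the shorter path evenly. We use only points at multiples of $1/M$ of the length of the segment, for a common integer $M=O(n)$, rounding the even positions to such points if necessary. Then we add all spokes, including those to the subdivision vertices. This yields drawings $\Gamma'_s$ and $\Gamma'_t$ of the same plane graph $H\supseteq G$ with $O(n)$ vertices. By Lemma~\ref{le:refinement} with $L=9M$, they are $\Omega(\delta/n^2)$-thick.

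We show that $H$ is triconnected. Its faces are the interiors of the rings, triangles, and quadrilaterals. All are delimited by cycles, so $H$ is biconnected. A separating pair would then be non-consecutive on some face and would also lie on a second face. Two non-consecutive vertices of a ring share no second face. Two opposite vertices of a quadrilateral are a vertex $u$ of $G$ and an end $z$ of the path in an angle at a vertex $v\neq u$. The other two faces at $z$ are the interior of a ring and a triangle formed by $v$ and two ring vertices. Neither contains $u$. So there is no separating pair.

Let $\Lambda$ be a drawing of $H$ given by Theorem~\ref{th:convex}, mapped affinely onto the frame. Any three non-collinear vertices of $\Lambda$ span a triangle of area $\Omega(1/n^4)$. Triangulate $\Gamma'_s$ with separation $\Omega(\delta/n^2)$. Since the faces of $\Lambda$ are strictly convex, the same edges also triangulate $\Lambda$, with separation $\Omega(1/n^4)$. Theorem~\ref{th:maximal} gives a $(\delta^2/n^{O(1)})$-morph with $O(n)$ steps from $\Gamma'_s$ to $\Lambda$. In the same way, using a triangulation of $\Gamma'_t$, we morph $\Lambda$ into $\Gamma'_t$. Restricting to $G$ concludes the proof. \qed
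\end{proof}

\subsection{Disconnected Graphs}

As in~\cite{journal}, we move a component by moving a triangle that encloses it and letting the interior of the triangle follow affinely. We start with graphs that consist of triangles only.

\begin{lemma}\label{le:triangles}
Let $G$ be an $n$-vertex plane graph that is a disjoint union of $3$-cycles, one delimiting the outer face and the others having empty interiors. Any two framed drawings $\Gamma_s$ and $\Gamma_t$ of $G$ with separation at least $\sigma$ are joined by a $(\sigma/n)^{O(1)}$-morph with $O(n)$ steps.
\end{lemma}
\begin{proof}
Each inner triangle contains the disk of radius $\sigma/3$ about its centroid. Put $\gamma=\sigma/(12n)$. Choose greedily a {\em center} $s_i$ in the $i$-th inner triangle of $\Gamma_s$, within distance $\sigma/6$ of the centroid, so that the abscissae of any two centers differ by at least $\gamma$. Choose centers $t_i$ in $\Gamma_t$ in the same way.

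The centers can be moved from $s_i$ to $t_i$ in three steps: vertically down to height $i\gamma$, horizontally to the abscissa of $t_i$, and vertically up. They stay at distance at least $\gamma$ from each other and from the sides of the frame.

Let $\varepsilon=(\sigma/n)^C$ for a large constant $C$. Shrink each triangle of $\Gamma_s$ by the factor $\varepsilon$ towards its center, moving one vertex at a time. The triangle always lies in its initial position and contains its final one, so the separation stays at least $\varepsilon\sigma$. Do the same in $\Gamma_t$.

Up to a translation, two corresponding small triangles differ by a linear map $B$ with positive determinant such that $B$ and $B^{-1}$ have norm $O(1/\sigma)$. We apply $B$ about $s_i$ in $O(1)$ steps. A quarter turn is a product of three horizontal or vertical shears. After at most three quarter turns we may assume that $B=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a\geq|c|$, and hence $a=\Omega(\sigma)$. Then $B$ is the map $(x,y)\mapsto(ax+by,\,y)$ followed by the map $(x,y)\mapsto(x,\,(cx+y\det B)/a)$. Each factor is realized by one horizontal or vertical step. All linear maps that occur during these steps, and their inverses, have norm $(n/\sigma)^{O(1)}$. One more step, a translation by a vector of length $\varepsilon(n/\sigma)^{O(1)}$, gives the triangle the required position relative to its center.

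If $C$ is large enough, each small triangle stays within distance $\gamma/4$ of its center and keeps width $(\sigma/n)^{O(1)}$. Finally, we translate the triangles together with their centers and reverse the shrinking of $\Gamma_t$. \qed
\end{proof}

Components may be nested to depth $\Omega(n)$, so we cannot afford to shrink them at all levels simultaneously. We treat one level at a time.

\begin{lemma}\label{le:general}
Any two $\delta$-thick framed drawings $\Gamma_s$ and $\Gamma_t$ of an $n$-vertex plane graph $G$ are joined by a $(\delta^2/n^{O(1)})$-morph with $O(n)$ steps.
\end{lemma}
\begin{proof}
Select one angle on each boundary walk $W$ of each internal face of $G$. Let $\widehat G$ be the plane graph obtained by adding, for each such $W$, a new $3$-cycle that runs around $W$ inside the face, with no part of the graph in between, and by joining one vertex of this cycle to the selected angle. We call the new $3$-cycles and the outer $3$-cycle {\em fences}.

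\smallskip\noindent{\em Creating the fences.}
Apply {\sc ring builder} to $\Gamma_s$. Add all rings, each with a single spoke at the selected angle, and call them {\em first rings}. Seen from the side opposite to its spoke, a first ring is a boundary walk of the new graph. Apply {\sc ring builder} again, and add only the rings of these walks, each with a single spoke. Call them {\em second rings}.

The resulting drawing is $\Omega(\delta)$-thick, and any face with more than one boundary walk is delimited by second rings only. Make the graph connected by repeatedly adding an edge between distinct components, taken from a fixed triangulation with separation $\Omega(\delta)$. These edges have both ends on second rings. We obtain an $\Omega(\delta)$-thick drawing of a connected plane graph $G_s\supseteq G$ with $O(n)$ vertices, in which each first ring has at most two vertices of degree greater than $2$.

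On each first ring, mark three vertices, including those of degree greater than $2$, and suppress the others. This gives a simple plane graph. Complete it to a maximal plane graph with the same outer face, draw it by Theorem~\ref{th:schnyder}, and scale the drawing onto the frame. Its vertices lie in $\frac1F\mathbb Z^2$ for some $F=O(n)$. Remove the completing edges, and reinsert the suppressed vertices along their edges, at multiples of $1/M$ of the edge length for a common integer $M=O(n)$. The result is an $\Omega(1/n^4)$-thick framed drawing of $G_s$, which we reach by Lemma~\ref{le:connected}.

Now discard the second rings, their incident edges, and the reinserted vertices, keeping each first ring as a triangle. We have morphed $\Gamma_s$, within the required bounds, into the restriction to $G$ of a framed drawing $\Lambda_s$ of $\widehat G$. Any three non-collinear vertices of $\Lambda_s$ span a triangle of area $\Omega(1/n^2)$. From $\Gamma_t$ we obtain a drawing $\Lambda_t$ of $\widehat G$ in the same way. It remains to find an $n^{-O(1)}$-morph with $O(n)$ steps from $\Lambda_s$ to $\Lambda_t$.

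\smallskip\noindent{\em Moving the pieces.}
The fences are disjoint, and their nesting defines a rooted tree. The {\em piece} of a fence $\tau$ consists of $\tau$, its children in this tree, and everything between them. The pieces have $O(n)$ vertices in total. If $\tau$ is the outer fence, or comes from the outer walk of a component of $G$, then its piece is connected. Otherwise its piece has the form considered in Lemma~\ref{le:triangles}.

We process the pieces one at a time, parents before children. We maintain that the processed pieces are drawn as in $\Lambda_t$, and that the closed interior of each outermost fence with an unprocessed piece is an affine image of its drawing in $\Lambda_s$.

When the turn of $\tau$ comes, $\tau$ is already drawn as in $\Lambda_t$. Map it onto the frame by an orientation-preserving affine map. Since affine maps preserve ratios of areas, both the current drawing and the target drawing of its piece become $\Omega(1/n^2)$-thick. Lemma~\ref{le:connected} or Lemma~\ref{le:triangles} joins them by an $n^{-O(1)}$-morph whose number of steps is linear in the size of the piece. Map this morph back, and let every vertex inside a child of $\tau$ keep its barycentric coordinates with respect to that child. The steps remain planar and unidirectional, and the invariant is restored. The total number of steps is $O(n)$.

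At any time, each piece is the image of a drawing with separation $n^{-O(1)}$ under a single affine map. This map is either the identity or a map between two triangles of width $n^{-O(1)}$ contained in the frame. So each piece has separation $n^{-O(1)}$. A segment that realizes the separation of the whole drawing does not cross a fence, as otherwise there would be a shorter one. Hence the separation is attained within one piece, and the lemma follows. \qed
\end{proof}

\subsection{Rounding to the Grid}

We are now in a position to prove the main result.

\begin{theorem}\label{th:main}
There is a constant $c$ with the following property. Let $\Gamma_s$ and $\Gamma_t$ be planar straight-line drawings of an $n$-vertex plane graph on the $N\times N$ grid. Then there is a planar morph from $\Gamma_s$ to $\Gamma_t$ with $O(n)$ steps, each horizontal or vertical, whose intermediate drawings have integer coordinates of absolute value $O(N^4n^c)$. At every time instant, its separation is at least $\min\{1,\sep(\Gamma_s),\sep(\Gamma_t)\}$. The morph can be computed with a number of bit operations polynomial in $n$ and $\log N$.
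\end{theorem}
\begin{proof}
Divide all coordinates by $M=2N+1$. Both drawings now lie in the interior of the frame, which we add as a new $3$-cycle. The resulting framed drawings are $\frac1{2M^2}$-thick. By Lemma~\ref{le:general}, they are joined by a $\sigma$-morph with $O(n)$ steps, where $1/\sigma=O(N^4n^c)$. We delete the frame again.

Next we make the steps horizontal or vertical. Consider a step $\morph{\Gamma,\Gamma'}$ with direction $(a,1)$, where $|a|\leq1$; the case of direction $(1,a)$ is symmetric. Let $S$ be the shear $(x,y)\mapsto(x-ay,y)$. Replace the step by
\[
\morph{\Gamma,S\Gamma},\qquad\morph{S\Gamma,S\Gamma'},\qquad\morph{S\Gamma',\Gamma'},
\]
which are horizontal, vertical, and horizontal, respectively. A shear with parameter in $[-1,1]$ divides distances by at most $2$. So the new morph has separation at least $\sigma/2$, and it lies in $[-2,2]^2$.

Let $K=\lceil 8/(\sigma M)\rceil$ and multiply all coordinates by $KM$. The morph now leads from $K\Gamma_s$ to $K\Gamma_t$, has separation at least $4$, and has coordinates of absolute value $O(N^4n^c)$. Round each coordinate of each intermediate drawing to the nearest integer, with ties rounded up. Equal coordinates stay equal, so the steps remain horizontal or vertical. At any time, rounding displaces each point of the drawing by at most $1/\sqrt2$. The separation thus stays at least $4-\sqrt2>1$, and the morph remains planar. Finally, we join $\Gamma_s$ to $K\Gamma_s$ by a horizontal and a vertical stretching step, and likewise $\Gamma_t$ to $K\Gamma_t$. Stretching decreases no distance.

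As for the running time, all the numbers in the construction can be taken to be rational, and weights can be found by linear programming. Each intermediate drawing is obtained from the input through a bounded number of augmentations, grid drawing algorithms, linear systems, and affine maps. In particular, the systems of Section~\ref{se:algorithm} always use the original weights, and the maps in Lemma~\ref{le:general} are determined by $\Lambda_s$, $\Lambda_t$, and the morph of a single piece. Hence all numbers have polynomial length, and the total time is polynomial. \qed
\end{proof}

\begin{corollary}\label{co:resolution}
Any two planar straight-line drawings of an $n$-vertex plane graph with resolution at least $r$ are joined by a planar morph with $O(n)$ steps whose resolution is $\Omega(r^4/n^c)$ at every time instant.
\end{corollary}
\begin{proof}
Let $N=\lceil4/r\rceil+1$. With one linear morph, which does not change the resolution, scale and translate each drawing so that it has diameter $N-1$ and lies in $[1,N]^2$. Its separation is then at least $4$. With a second linear morph, move each vertex to a nearest grid point. The separation stays greater than $1$. Now apply Theorem~\ref{th:main}. \qed
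\end{proof}

\section{Conclusions}\label{se:conclusions}

We have shown that two drawings of a plane graph on a polynomial grid can be morphed into each other in $O(n)$ steps without leaving a polynomial grid. The number of steps cannot be improved asymptotically. Indeed, the straight path and the triangular spiral in the lower bound of~\cite{optimally} can be drawn on the triangular lattice with diameter $O(n)$, and an affine map takes both to an $O(n)\times O(n)$ grid.

We do not claim that the size of the grid is optimal, and we made no attempt to minimize the constant $c$. In particular, we do not answer the sharper question of Biedl, Lubiw, and Spalding-Jamieson~\cite{bls}: can straight-line drawings on an $O(n)\times O(n)$ grid always be morphed within an $O(n)\times O(n)$ grid?

A more modest goal is to replace $\delta^2$ with $\delta$ in Theorem~\ref{th:maximal}. The sweep drawings already have separation $\delta/n^{O(1)}$, and the second factor $\delta$ enters only through inequality~\eqref{eq:det}. Can a fan be straightened in a linear number of steps without this loss?

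\end{document}
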